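\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\ch}{\mathrm{ch}}

\title{Homotopy types of the gauge groups of exceptional Lie groups at small primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every compact simply connected simple Lie group $G$ and every prime $p$, the $p$-local homotopy types of the gauge groups of principal $G$-bundles over $S^4$ are shown to be classified by the order of one Samelson product. This order is computed for $(G,p)=(\F_4,3),(\E_6,3),(\E_7,5),(\E_8,5)$, which completes the odd primary classification for exceptional groups except for $(\E_7,3)$ and $(\E_8,3)$.
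\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact simply connected simple Lie group and let $\epsilon$ generate $\pi_3(G)\cong\Z$. We write $\g_k$ for the gauge group of the principal $G$-bundle over $S^4$ classified by $k\epsilon$. The problem of sorting the groups $\g_k$ into homotopy types goes back to Kono \cite{K}, who solved it for $\SU(2)$. It is governed by the Samelson product $\langle\epsilon,1_G\rangle$. If $k$ and $l$ have the same greatest common divisor with the order of this product, then $\g_k$ and $\g_l$ are homotopy equivalent at every prime \cite{T}. The converse has been proved for individual groups, and by Kishimoto, Kono and Tsutaya \cite{KKT} for primes that are large compared with the rank.

Among exceptional groups, $\G_2$ was treated by Kishimoto, Theriault and Tsutaya \cite{KTT} up to a factor of $2$, which Kameko \cite{Ka} has since settled. Hasui, Kishimoto, So and Theriault \cite{HKST} obtained the $p$-local classification whenever $H_*(G;\Z)$ has no $p$-torsion and $(G,p)\ne(\E_7,5)$. We settle that exception together with three cases in which there is torsion. Put
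\begin{gather*}
\gamma(\G_2)=3\cdot7,\qquad\gamma(\F_4)=3^3\cdot5^2\cdot13,\qquad\gamma(\E_6)=3^3\cdot5^2\cdot7\cdot13,\\
\gamma(\E_7)=7\cdot11\cdot19,\qquad\gamma(\E_8)=5^4\cdot7^2\cdot11^2\cdot13\cdot19\cdot31,
\end{gather*}
and let $\nu_p(m)$ be the largest power of $p$ dividing $m$.

\begin{theorem}\label{main}
Let $G$ be a compact simply connected exceptional Lie group and let $p$ be an odd prime, with $(G,p)\ne(\E_7,3),(\E_8,3)$. Then $\g_k\simeq_{(p)}\g_l$ if and only if $\nu_p((k,\gamma(G)))=\nu_p((l,\gamma(G)))$.
\end{theorem}

The new cases are $(\F_4,3)$, $(\E_6,3)$, $(\E_7,5)$ and $(\E_8,5)$, where there are exactly $4$, $4$, $1$ and $5$ local homotopy types. The reduction in \cite{KKT} does not apply to them. We replace it by proving the converse mentioned above with no restriction on $G$ or $p$. Let $\gamma(G,p)$ be the $p$-component of the order of $\langle\epsilon,1_G\rangle$.

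\begin{theorem}\label{general}
Let $G$ be any compact simply connected simple Lie group and let $p$ be any prime. Then $\g_k\simeq_{(p)}\g_l$ if and only if $(k,\gamma(G,p))=(l,\gamma(G,p))$.
\end{theorem}

We do not compute $\gamma(G,p)$ for $(\E_7,3)$ and $(\E_8,3)$, nor for $\F_4,\E_6,\E_7,\E_8$ at $p=2$. By Theorem \ref{general}, this integer is all that is missing in those cases.

\section{Gauge groups and Samelson products}

From now on everything is localized at $p$. Put $z=\langle\epsilon,1_G\rangle\in[\Sigma^3G,G]$ and $Z=\Omega^3_0G$, and let $\partial\colon G\to Z$ be the adjoint of $z$. It has finite order, because $G$ is a finite complex and is rationally homotopy commutative. By \cite{G,L} there is a homotopy fibration sequence
\begin{equation}\label{fib}
\Omega G\xrightarrow{k\Omega\partial}\Omega^4G\to\g_k\to G\xrightarrow{k\partial}Z
\end{equation}
in which $\g_k\to G$ is a homomorphism.

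As in \cite{HK}, we distinguish gauge groups by counting maps from a test complex. The point is that suitable test complexes always exist. Call a connected finite complex \emph{torsion} if its reduced integral homology is a finite $p$-group, and let $P^n=S^{n-1}\cup_pe^n$.

\begin{lemma}\label{test}
For every essential map $y\colon G\to Z$ there are a torsion complex $Y$ and a map $f\colon Y\to G$ such that $yf$ has order exactly $p$.
\end{lemma}

\begin{proof}
Let $G_\tau$ be the homotopy fiber of the rationalization of $G$. The map $G_\tau\to G$ is a mod $p$ homology isomorphism, and $[G,Z]\to[G,Z^\wedge_p]$ is injective. So $y$ is essential as a map $G_\tau\to Z^\wedge_p$.

The space $G_\tau$ is simply connected and its homotopy groups are countable $p$-torsion groups. By killing relative homotopy classes of order $p$ one at a time, we can build it from a point by attaching countably many cones on Moore spaces $P^n$, $n\ge2$. Each finite stage has only finitely many homotopy classes of maps to $\Omega Z^\wedge_p$, so $\lim^1$ vanishes and $y$ is essential on some finite stage.

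Among all $f\colon Y'\to G$ with $yf\ne0$ and $Y'$ built from finitely many such cones, take one with the fewest cones. Write $Y'=Y_0\cup CP^n=Y_1\cup e^{n+1}$, where $Y_1=Y_0\cup_\phi e^n$. Then $yf$ is null on $Y_0$, so it comes from a map $v\colon\Sigma P^n\to Z$. If $yf$ is null on $Y_1$, it factors through the pinch map $\Sigma P^n\to S^{n+1}$. It then has order $p$, and we take $Y=Y'$.

Suppose that $yf$ is essential on $Y_1$. Then $n\ge3$, since otherwise $Y_1\simeq Y_0\vee S^2$ while $\pi_2(G)=0$. The class $w=v|_{S^n}\in\pi_n(Z)$ satisfies $pw=0$ and lies outside $J=(\Sigma\phi)^*[\Sigma Y_0,Z]$. Since $\pi_n(Z)$ is finitely generated, $w\notin J+p^m\pi_n(Z)$ for some $m$. Let $Y$ be the mapping cone of
$$S^{n-2}\cup_{p^m}e^{n-1}\xrightarrow{\rm pinch}S^{n-1}\xrightarrow{\phi}Y_0.$$
This is a torsion complex with a map to $Y_1$. The kernel of the homomorphism $\pi_n(Z)\to[Y,Z]$ induced by the pinch map is $J+p^m\pi_n(Z)$. So the pullback of $yf$ to $Y$, which is the image of $w$, has order $p$.
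\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The $m$-th power map of $Z$ is an equivalence for $m$ prime to $p$. This gives the ``if'' part, as in \cite{T}.

For a torsion complex $Y$, the sequence \eqref{fib} gives an equality of finite numbers
$$|[Y,\g_k]|=|\mathrm{Coker}(k\Omega\partial_*\colon[Y,\Omega G]\to[Y,\Omega^4G])|\cdot|\{f\in[Y,G]\mid k\partial f=0\}|.$$
The left side depends only on the $p$-local homotopy type of $\g_k$. Suppose that $(k,\gamma(G,p))<(l,\gamma(G,p))$. Then $k\partial\ne0$, and $l$ is a multiple of $pk$ in $\Z_{(p)}$. So neither factor on the right decreases when $k$ is replaced by $l$. If $Y$ is given by Lemma \ref{test} for $y=k\partial$, the second factor increases. Hence $\g_k\not\simeq_{(p)}\g_l$.
\end{proof}

\section{Reduction to small complexes}

In the rest of the paper $p$ is $3$ or $5$, homology has coefficients $\Z/p$ unless stated otherwise, and cell structures are minimal. Given $U\to\Sigma G$, we write $z|U$ for the composite $\Sigma^2U\to\Sigma^3G\xrightarrow{z}G$. Call $U\to\Sigma G$ \emph{decomposable} if it factors through the Hopf construction $\Sigma G\wedge G\to\Sigma G$. The following lemma takes the place of the retractile argument of \cite{KKT}.

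\begin{lemma}\label{induct}
Let $U\vee W\to\Sigma G$ be a homotopy equivalence with $U$ decomposable. If $kz|W^{(n+1)}=0$, then $k\partial$ is null on the skeleton $G^{(n)}$.
\end{lemma}

\begin{proof}
By induction $k\partial$ is null on $K=G^{(n-1)}$, so $K\to G$ lifts to $\g_k$. Since $\g_k\to G$ is a homomorphism, the product $K\times K\to G$ lifts too. Hence $kz$ vanishes on $\Sigma K\wedge K$, which contains the $(n+1)$-skeleton of $\Sigma G\wedge G$. So it vanishes on $U^{(n+1)}\vee W^{(n+1)}$.
\end{proof}

By \cite{Ha}, \cite{MNT} and \cite{W} respectively, there are decompositions $G\simeq X\times X'$ as follows.
\begin{center}
\begin{tabular}{l|ll}
$(G,p)$&$H^*(X)$&$H^*(X')$\\\hline
$(\F_4,3)$&$\Lambda(x_{11},x_{15})$&$\Lambda(x_3,x_7)\otimes\Z/3[x_8]/(x_8^3)$\\
$(\E_7,5)$&$\Lambda(x_{15},x_{23})$&$\Lambda(x_3,x_{11},x_{19},x_{27},x_{35})$\\
$(\E_8,5)$&$\Lambda(x_{15},x_{23},x_{39},x_{47})$&$\Lambda(x_3,x_{11},x_{27},x_{35})\otimes\Z/5[x_{12}]/(x_{12}^5)$
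\end{tabular}
\end{center}
The two lowest generators of $H^*(X)$ are linked by $\mathcal P^1$. For $\F_4$ and $\E_8$ we have $\beta x_{2p+1}=x_{2p+2}$, and the $3$-connected covers have cohomology (see \cite[Chapter VII]{MT})
\begin{alignat*}{2}
H^*(X'\langle3\rangle)&=\Z/3[y_{18}]\otimes\Lambda(y_{19},y_{23}),&&\beta y_{18}=y_{19},\ \mathcal P^1y_{19}=y_{23},\\
H^*(X'\langle3\rangle)&=\Z/5[y_{50}]\otimes\Lambda(x_{27},x_{35},y_{51},y_{59}),\qquad&&\beta y_{50}=y_{51}.
\end{alignat*}

Let $Y$ be one of these H-spaces. Filter $H^*(Y)$ by the powers of the augmentation ideal, and $H_*(Y)$ dually. The squaring map multiplies a monomial of length $j$ by $2^j$ in the associated graded group, and $2$ is a primitive root mod $p$. So the usual telescope construction gives
$$\Sigma Y\simeq W(Y)\vee U(Y),$$
where $W(Y)$ carries the monomials of length $\equiv1\bmod(p-1)$. (For $X'\langle3\rangle$ we only need this on a skeleton.) Put $W'=W(X')$ for $\F_4$ and $\E_7$, and $W'=W(X')^{(60)}$ for $\E_8$.

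\begin{proposition}\label{split}
There is an equivalence $U\vee W(X)\vee W'\to\Sigma G$ with $U$ decomposable.
\end{proposition}

\begin{proof}
The associated graded of $H_*(G)$ is commutative, with the monomials as a basis. We give filtration preserving decomposable maps which account, each exactly once, for the monomials not carried by $W(X)\vee W'$. The resulting map is then an isomorphism in homology.

The Hopf construction $\Sigma X\wedge X'\to\Sigma G$ accounts for the monomials involving both factors. Let $\theta\colon\Sigma G\to\Sigma G\wedge G\to\Sigma G$ be the reduced diagonal followed by the Hopf construction. It multiplies length $j$ by $2^j-2$. So its restrictions to $U(X)$ and $U(X')$ account for the monomials carried by these two spaces.

For $\E_8$ there remain the monomials of length $5$ in $H^*(X')$ which involve $x_{27}$ or $x_{35}$. They are exactly the monomials of $W(X')$ outside $W'$. Let $A_1=X'^{(12)}$ and $A_2=X'\langle3\rangle^{(35)}$, with cells in dimensions $3,11,12$ and $27,35$. Split off the summands of $\Sigma A_1^{\wedge4}\wedge A_2$ and $\Sigma A_1^{\wedge3}\wedge A_2^{\wedge2}$ defined by averaging over $\mathfrak S_4$ and $\mathfrak S_3\times\mathfrak S_2$, whose orders are prime to $5$. Mapped to $\Sigma G$ by iterated Hopf constructions, they account for these monomials.
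\end{proof}

Put $T_X=\Sigma^2W(X)$. Put $T=\Sigma^2W'$, except that for $\E_7$ we omit the top cell, which has dimension $98$. The cells lie in the following dimensions.
\begin{center}
\begin{tabular}{l|ll}
&$T_X$&$T$\\\hline
$\F_4$&$14,18$&$6,(10,11),(21,22),26$\\
$\E_7$&$18,26$&$6,14,22,30,38$\\
$\E_8$&$18,26,42,50$&$6,(14,15),30,38,(53,54),62$
\end{tabular}
\end{center}
Cells in parentheses are linked by a Bockstein, so they form a mod $p$ Moore space.

Maps out of these complexes can be computed stably. Let $Y$ be $X$, or $X'\langle3\rangle$ for $\E_8$, or $\E_6/\F_4$ at $p=3$, and let $2m+1$ be the dimension of its bottom cell. Let $A(Y)$ be the spectrum $\Sigma^{-1}W(Y)$. The retraction $\Sigma Y\to W(Y)$ gives a map $Y\to\Omega^\infty A(Y)$. Below dimension $2p(m+1)-2$, where the first Dyer--Lashof class occurs, both sides have free graded commutative cohomology on the same generators. Hence
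\begin{equation}\label{stable}
[K,Y]\cong\{K,A(Y)\}\qquad\text{if }\dim K<2p(m+1)-3.
\end{equation}
We use \eqref{stable} only within this range, together with the following stable stems \cite{To,R}.
\begin{itemize}
\item For $p=3$, the non-zero positive stems up to $15$ are $\Z/3$ in degrees $3,7,10,13,15$ and $\Z/9$ in degree $11$.
\item For $p=5$, those up to $47$ are $\Z/5$ in degrees $7,15,23,31,38,45,47$ and $\Z/25$ in degree $39$.
\end{itemize}
Those in degrees $\equiv-1\bmod2(p-1)$ belong to the image of $J$.

\section{Calculations in K-theory}

Let $\rho\colon G\to\SU=\SU(\infty)$ be the representation of $\F_4,\E_7,\E_8$ of dimension $26,56,248$. Regard $f_n=\ch_n(\rho)=\sum_\lambda\lambda^n/n!$, summed over the weights of $\rho$, as a polynomial on the Cartan subalgebra. The type of $G$ is respectively
$$(2,6,8,12),\qquad(2,6,8,10,12,14,18),\qquad(2,8,12,14,18,20,24,30).$$
The $f_d$ with $d$ in the type generate $H^*(BG;\Q)$ \cite{Me}. So for every other $n\ge2$ we have $f_n=R_n(f_2,\dots)$ for a decomposable polynomial $R_n$.

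Let $I$ be the augmentation ideal of $R(G)\otimes\Z_{(p)}$ and put $P=I/I^2$. By \cite{Ho}, $K^*(G)$ is the exterior algebra on $P\subset K^{-1}(G)$. Define coordinates on $P$ by $\ch(\chi)=\sum_d\chi_d\,\sigma f_d$, where $\sigma$ is the cohomology suspension. Then $\rho_d=1$, and the exterior powers satisfy $(\Lambda^j\chi)_d=(-1)^{j-1}j^{d-1}\chi_d$.

\subsection*{Lifting the Samelson product}
We use a rational form of the method of \cite{HK,HKMO}. Let $\Omega\SU\xrightarrow{\delta}F_G\to G\xrightarrow{\rho}\SU$ be the homotopy fibration sequence of $\rho$. A lift of $K\to G$ to $F_G$ amounts to an extension $\tilde\rho$ of $B\rho$ over the mapping cone $C$ of $\Sigma K\to BG$. For $n$ not in the type, the class $\ch_n-R_n(\ch_2,\dots)$ vanishes on $BG$. Its pullback by $\tilde\rho$ therefore comes from a unique class
$$\Phi_n\in H^{2n}(\Sigma^2K;\Q)=H^{2n-2}(K;\Q).$$
This class is natural in $K$. So $\Phi=(\Phi_n)$ is additive on $[K,F_G]$ when $K$ is a suspension. Moreover $\Phi_n(\delta b)=\ch_{n-1}(b)$.

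Let $D$ be the set of $d$ in the type such that $d+2$ is not in the type. Let $h$ be the coroot of the highest root, and normalize the inner product by $|h|^2=2$. For $d\in D$, let $q_d$ be $f_2(h)$ times the coefficient of $f_d$ in $\partial R_{d+2}/\partial f_2$.

\begin{proposition}\label{criterion}
\begin{enumerate}
\item If $kz=0$, then some $\chi\in P$ has $\chi_d=kq_d$ for all $d\in D$.
\item If some $\chi\in P$ has $\chi_d=kq_d$ for all $d\in D$ such that $T$ has a cell of dimension $2d+2$, then the restriction of $kz$ to $T$ has a lift to $F_G$ with $\Phi=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The adjoint of $z$ is a Whitehead product, so its mapping cone $C$ is the pushout of $BG\leftarrow S^4\vee\Sigma G\to S^4\times\Sigma G$. Define $\tilde\rho$ on $S^4\times\Sigma G$ as the sum of the bundles pulled back from the two factors. This gives a lift $\tilde z$.

Since $\epsilon$ is the inclusion of the $\SU(2)$ of the highest root, $f_2$ restricts on $S^4$ to $f_2(h)u$, where $u$ generates $H^4(S^4;\Z)$. Substituting $f_2(h)u+\sigma f_2$ for $f_2$, and $\sigma f_d$ for the other $f_d$, into $R_n$ gives
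$$\Phi_{d+2}(\tilde z)=-q_d\,u\times\sigma f_d\qquad(d\in D).$$
All other components of $\Phi(\tilde z)$ vanish.

If $kz=0$, then $k\tilde z=\delta b$ for some $b\in\widetilde K^0(\Sigma^3G)\cong K^{-1}(G)$. Up to sign, the component of $b$ in $P$ is the class required in (1). For (2), subtract $\pm\delta\chi$ from $k\tilde z$.
\end{proof}

\begin{lemma}\label{values}
We have the following values.
\begin{alignat*}{3}
\F_4:\quad q_2&=\tfrac16,\qquad&q_{12}&=\tfrac{71}{2340};\\
\E_7:\quad q_2&=\tfrac16,&q_{14}&=\tfrac{59}{1914},\qquad&q_{18}&=\tfrac{9533}{420318};\\
\E_8:\quad q_2&=\tfrac15,&q_{14}&=\tfrac{29}{600},&q_{30}&=\tfrac{2207\cdot17977}{2^3\cdot5^3\cdot7\cdot11\cdot13\cdot31\cdot61}.
\end{alignat*}
\end{lemma}

\begin{proof}
Let $x$ be a point of the complexified Cartan subalgebra with $f_d(x)\ne0$ and $f_e(x)=0$ for $e<d$. The second condition holds if the family of values $\lambda(x)$ is invariant under $d$-th roots of unity. Differentiating $f_{d+2}=R_{d+2}$ at $x$ in the direction $\bar x$ gives
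\begin{equation}\label{q}
q_d=\frac{\sum_\lambda\lambda(x)^d|\lambda(x)|^2}{(d+1)|x|^2\sum_\lambda\lambda(x)^d}.
\end{equation}
Here $\sum_\lambda|\lambda(x)|^2$ is $6|x|^2$, $12|x|^2$, $60|x|^2$ for $\F_4,\E_7,\E_8$. Taking $x=h$ gives $q_2$. Put $\zeta_n=e^{2\pi i/n}$.

For $d=14$ take $x=(1,\zeta_7,\dots,\zeta_7^6,0)$ in the Cartan subalgebra of $\mathfrak{sl}_8\subset\mathfrak e_7\subset\mathfrak e_8$, so that $|x|^2=7$. The two sums in \eqref{q}, divided by $14$, are as follows.
\begin{center}
\begin{tabular}{l|rrr}
&$\mathbf{56}=\Lambda^2+\Lambda^6$&$\mathfrak{sl}_8$&$\Lambda^4$\\\hline
numerator&$12390$&$-44932$&$422092$\\
denominator&$3828$&$-12004$&$83548$
\end{tabular}
\end{center}
Since $\mathbf{248}=3+2\cdot\mathbf{56}+\mathfrak{sl}_8+\Lambda^4$, this gives both values of $q_{14}$.

For $\E_7$ and $d=18$, take the point of $\mathfrak{sl}_3^3\subset\mathfrak e_6\subset\mathfrak e_7$ with coordinates $(\zeta_9^j,\zeta_9^{j+3},\zeta_9^{j+6})$, $j=0,1,2$, so that $|x|^2=9$. The non-zero values of the weights are the $54$ numbers $\zeta_9^i-\zeta_9^j$ with $3\nmid i-j$. They satisfy $\lambda^{18}=-y^9$, where $y=|\lambda|^2$ runs $18$ times over the roots of $y^3-6y^2+9y-3$. The ninth and tenth power sums of these roots are $199098$ and $772173$, which gives $q_{18}$.

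In the remaining two cases $d$ is the Coxeter number, and we take the eigenvector $x$ of a Coxeter element with eigenvalue $\zeta_d$. The values of the roots at $x$ form one orbit of size $d$ for each simple root $\alpha_i$. On this orbit $|\lambda|=m_i$ and $\lambda^d=\pm m_i^d$, where $(m_i)$ is a Perron--Frobenius eigenvector of the Cartan matrix and the sign is given by the two-coloring of the Dynkin diagram (see \cite{Ko}).

For $\F_4$, scale so that the two short roots, which have opposite colors, have $m_i^2=y_\pm=3\pm\sqrt3$. Then $|x|^2=12$ and
$$q_{12}=\frac{y_+^7-y_-^7}{13\cdot12\,(y_+^6-y_-^6)}=\frac{15336}{156\cdot3240}.$$
For $\E_8$, scale so that $|x|^2=15$, and put $s=(15+3\sqrt5)/2$. The $m_i^2$ of one color are the roots of
$$(y^2-sy+s)\bigl(y^2-(15-s)y+15-6\sqrt5\bigr),$$
and those of the other color are the roots of the conjugate polynomial. For $U_n=\frac1{\sqrt5}\sum\pm m_i^{2n}$, Newton's recursion gives
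$$U_{15}=2^4\cdot3^9\cdot5^6\cdot7\cdot11\cdot13\cdot61,\qquad U_{16}=2\cdot3^{10}\cdot5^4\cdot2207\cdot17977.$$
Finally $q_{30}=U_{16}/(31\cdot15\,U_{15})$.
\end{proof}

The factors $71$ and $2207\cdot17977$ also appear in the calculations at other primes in \cite{HKST}.

\subsection*{The lattice $P$}
Write $A=A(X)$. Davis \cite{D} computed the Adams operations on $P$ for $\E_8$ by machine. The congruences that we need can be obtained by hand.

\begin{lemma}\label{lattice}
\begin{enumerate}
\item The coordinates $(\chi_2,\chi_{12})$ for $\F_4$, $(\chi_2,\chi_{14},\chi_{18})$ for $\E_7$, and $(\chi_2,\chi_{14},\chi_{30})$ for $\E_8$ take all values in $\Z_{(p)}$ which are mutually congruent mod $p$.
\item Every $\chi\in P$ satisfies $\chi_2\equiv\chi_{12}\bmod3$ for $\F_4$, and $\chi_{14}\equiv\chi_{30}\bmod5$ for $\E_8$. These coordinates are $p$-integral.
\item $K^{-1}(A)$ is generated by $\rho$ as a module over $\Z_{(p)}[\psi^2]$.
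\item For $\E_7$, the Chern classes $c_d(\rho)$ with $d=2,6,10,14,18$ are indecomposable mod $5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The coordinate vectors of $\rho$, $\Lambda^p\rho$ and $\Lambda^2\rho$ satisfy the congruences. They span a lattice of index $3$ for $\F_4$, and of index $25$ for $\E_7$ and $\E_8$.

For (3), note that $A$ is a stable retract of $G$ and $K^{-1}(A)$ is torsion free. Products in $K^*(G)$ of odd degree vanish on $A$ for dimensional reasons. So $K^{-1}(A)$ is the projection of $P$ to the coordinates in the type of $X$. For $\F_4$ and $\E_7$, the two cells of $A$ are linked by $\mathcal P^1$, so it suffices that $\rho$ generates the K-theory of the bottom cell.

\emph{The group $\F_4$.} The four fundamental representations are $\rho$, $\mathrm{ad}$, $\Lambda^2\rho-\mathrm{ad}$ and $\Lambda^2\mathrm{ad}-\mathrm{ad}$. So $P$ is generated under exterior powers by $\rho$ and the sum $\ell$ of the exponentials of the long roots. A similarity with square $2$ takes the short roots to the long roots, so $\ell_d=\pm2^{d/2}$. Clearly $\ell_2=2$, and the coloring in the last proof gives $\ell_{12}=-64$. This proves (2). Every $\chi_6$ is integral, which proves (3).

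\emph{The group $\E_7$.} The ring $H^*(B\E_7;\Z_{(5)})$ is polynomial. Write $c_d(\rho)\equiv e_dy_d$ modulo decomposables, where $y_d$ is a generator. Suppose that the lower invariants vanish at $x$ and the $\lambda(x)$ are algebraic integers. Then $e_d$ divides $c_d(\rho)(x)=-\frac1d\sum\lambda(x)^d$.

For $d=2,14,18$ use the points above. For $d=8$ use $(1,\zeta_8,\dots,\zeta_8^7)$ in $\mathfrak{sl}_8$. For $d=6,10$ use $(1,\zeta_3,\zeta_3^2,0,0,0)$ and $(1,\zeta_5,\dots,\zeta_5^4,0)$ in $\mathfrak{so}_{12}$, where $\mathbf{56}=2\cdot\mathbf{12}+\mathbf{32}$. For $d=2,6,8,10,14,18$ we find
$$|c_d(\rho)(x)|=12,\ 6,\ 240,\ 126,\ 3828,\ 199098.$$
This proves (4) and shows that $25\nmid e_8$. The Chern character of $\rho$ on the bottom cell of $A$ is $\pm e_8/7!$. It is integral, hence a unit, which proves (3).

\emph{The group $\E_8$.} Let $\Theta_n=\sum e^\lambda$, summed over the vectors of the $\E_8$ lattice with $|\lambda|^2=2n$. The ring $R(\E_8)$ is generated under exterior powers by the three fundamental representations at the ends of the Dynkin diagram \cite{A,Gu}. Their weights have $|\lambda|^2\le8$, so they are integral combinations of $1,\Theta_1,\dots,\Theta_4$ and $\psi^2\Theta_1$. Thus $\Theta_1=\rho,\Theta_2,\Theta_3,\Theta_4$ generate $P$ under exterior powers.

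Fix $d>2$ and put $a_n=(\Theta_n)_d$. The coefficient of $f_d$ in the Weyl group average of $\lambda^d/d!$ is a homogeneous polynomial in $\lambda$. It is harmonic, because this coefficient vanishes on multiples of $f_2$. Hence $\sum a_nt^n$ is a cusp form of level one and weight $d+4$ \cite{O}, with $a_1=1$. Counting pairs of roots gives
$$\Theta_1^2=240+56\Theta_1+14\Theta_2+2\Theta_3+\psi^2\Theta_1.$$
Since $(\Theta_1-240)^2\in I^2$, it follows that
\begin{equation}\label{relation}
a_3+7a_2=212-2^{d-1}.
\end{equation}
The cusp forms of weights $12,16,18$ have dimension one, and those of weights $24,28,34$ have dimension two. Their expansions give the columns $a_3,a_4$ below, and in the last three rows \eqref{relation} then determines $a_2$.
\begin{center}
\small
\begin{tabular}{r|lll|c}
$d$&$a_2$&$a_3$&$a_4$&$(a_2,a_4)$\\\hline
8&$-24$&$252$&$-1472$&$(101,28)\bmod125$\\
12&$216$&$-3348$&$13888$&$(91,13)\bmod125$\\
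14&$-528$&$-4284$&$147712$&$(2,2)\bmod5$\\
20&$719736/41$&$195660-48a_2$&$12080128+1080a_2$&$(21,58)\bmod125$\\
24&$-8540136/199$&$151740+192a_2$&$61032448-8280a_2$&$(86,118)\bmod125$\\
30&$107369712/61$&$-22140-312a_2$&$-76894208-121680a_2$&$(2,2)\bmod5$
\end{tabular}
\end{center}
By \eqref{relation}, $\Theta_3$ may be dropped from the generators. So the rows $d=14,30$ prove (2).

For (3), let $M\subset\Z_{(5)}^4$ be defined by
\begin{gather*}
\chi_8\equiv\chi_{12}\bmod5,\qquad2\chi_8-3\chi_{12}+\chi_{20}\equiv0\bmod25,\\
\chi_8-2\chi_{12}+2\chi_{20}-\chi_{24}\equiv0\bmod125.
\end{gather*}
By the binomial theorem, $M$ contains $(j^{d-1})_d$ for $5\nmid j$, and it clearly does so for $5\mid j$. In particular it contains $\Z_{(5)}[\psi^2]\rho$. Both lattices have index $5^6$, the latter by the Vandermonde determinant, so they are equal. Thus $M$ is a ring under coordinatewise multiplication and is closed under exterior powers. By the table it contains $\Theta_2$ and $\Theta_4$, so $K^{-1}(A)=M$.
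\end{proof}

\subsection*{The fiber of $X\to\SU$}
Let $F$ be the homotopy fiber of $\rho|_X$. It maps to $F_G$, so $\Phi$ is defined on $[T,F]$.

\begin{lemma}\label{free}
Let $n\equiv6\bmod2(p-1)$, with $6\le n\le26$ for $\F_4$ and $6\le n\le62$ for $\E_7,\E_8$. Then $\pi_n(F)=0$ if $A$ has an $(n+1)$-cell, and $\pi_n(F)\cong\Z_{(p)}$ otherwise.
\end{lemma}

\begin{proof}
We first recall two standard properties of the $e$-invariant in this range.
\begin{enumerate}
\item[(i)] A map $f\colon S^n\to A$ is null if $K^{-1}(C_f)\to K^{-1}(A)$ has a $\psi^2$-equivariant section.
\item[(ii)] Every $\psi^2$-equivariant homomorphism $K^{-1}(A)\to K^{-1}(S^{n+1})$ is induced by a map.
\end{enumerate}
To see these, let $j$ be the connective image of $J$ spectrum. For every cell dimension $a$ of $A$, the cokernel of $J$ vanishes in the stem $n-a$. So $\pi_n(A)\to j_n(A)$ is injective and $\pi_{n+1}(A)\to j_{n+1}(A)$ is surjective. As $A$ has only odd cells, these two $j$-groups are the cokernel and the kernel of $\psi^2-1$ on the connective Adams summand in degree $n+1$. Passing to periodic K-theory preserves the kernel and is injective on the cokernel, because $\psi^2-1$ is injective on the filtration quotients belonging to cells of dimension greater than $n+1$. This gives (i) and (ii).

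The class $\rho|_X$ has zero Chern character on $U(X)$, so it comes from $A$, and \eqref{stable} allows us to work stably. Let $\mu(t)=\prod(t-2^d)$, where $d$ runs over the type of $X$. By Lemma \ref{lattice}(3), $K^{-1}(A)\cong\Z_{(p)}[\psi^2]/(\mu(\psi^2))$ with generator $\rho$.

An element $x\in\pi_n(F)$ consists of a map $f\colon S^n\to A$ and an extension $\tilde\rho\in K^{-1}(C_f)$ of $\rho$. The assignment $x\mapsto\mu(\psi^2)\tilde\rho$ is a homomorphism to $K^{-1}(S^{n+1})\cong\Z_{(p)}$. Suppose that $x$ is in its kernel. Then $\tilde\rho$ defines an equivariant section, so $f=0$ by (i). Hence $x=\delta b$ with $\mu(\psi^2)b=0$. By (ii), $b$ is the pullback of $\rho$ along a map $S^{n+1}\to A$, so $x=0$. Thus $\pi_n(F)$ embeds in $\Z_{(p)}$, and its rank is found rationally.
\end{proof}

Rationally, $F$ is the product of the spaces $K(\Q,2n-2)$ with $n\ge2$ not in the type of $X$. If such an $n$ has $H^{2n-2}(T;\Q)\ne0$, then it is not in the type of $G$ either. So the kernel of $\Phi$ on $[T,F]$ is the torsion subgroup. Any two lifts of a map to $F_G$ differ by some $\delta b$. We therefore obtain the following form of Proposition \ref{criterion}(2).

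\begin{lemma}\label{torsion}
Suppose that the hypothesis of Proposition \ref{criterion}(2) holds, and that $g\in[T,F]$ maps to the restriction of $kz$ in $[T,G]$. Then $g-\delta b$ has finite order for some $b\in\widetilde K^0(T)$.
\end{lemma}

\section{The case $(G,p)=(\E_7,5)$}

\begin{lemma}\label{98}
$\pi_{98}(X)=0$.
\end{lemma}

\begin{proof}
The space $X$ is an $S^{15}$-fibration over $S^{23}$ with characteristic class $\alpha_1$ \cite{MNT}. We use the stems $\pi^s_{75}=0$, $\pi^s_{76}=\Z/5\{\beta_1^2\}$ and $\pi^s_{83}=\Z/5\{\alpha_1\beta_1^2\}$ \cite{R}. The first two are stable on $S^{21}$.

By \cite[Chapter XIII]{To}, the double suspension is injective on $\pi_i(S^{2n-1})$ if $\pi_{i+2}(S^{10n-1})$ and $\pi_{i+3}(S^{10n+1})$ vanish. For $(n,i)=(8,98),(9,100),(10,102)$ these groups lie in the trivial stems $21,20,13,12,5,4$, and after that we are in the stable range. So $\pi_{98}(S^{15})$ embeds in $\pi^s_{83}$. Hence the boundary map $\pi_{99}(S^{23})\to\pi_{98}(S^{15})$, which sends $\beta_1^2$ to $\alpha_1\beta_1^2$, is onto. Since $\pi_{98}(S^{23})=0$, the lemma follows.
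\end{proof}

\begin{proposition}\label{E7}
$\gamma(\E_7,5)=1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lattice}(4), the map from $X'$ to the factor of $\SU$ of type $(2,6,10,\dots)$ is a homology isomorphism through dimension $42$. So $\pi_n(X')=0$ for even $n\le40$. By \eqref{stable} we also have $\pi_{18}(X)=\pi_{26}(X)=0$. Hence $[T_X,G]=0$ and $[T,X']=0$.

Since $\rho z=0$, the restriction of $z$ to $T$ lifts to $F$. The numbers $q_2,q_{14},q_{18}$ are all congruent to $1$ mod $5$. So by Lemmas \ref{lattice}(1) and \ref{torsion}, the lift can be chosen to have finite order. But $T$ has only even cells, so $[T,F]$ is torsion free by Lemma \ref{free} and induction on skeleta. Thus $z$ vanishes on $T$, and by Lemma \ref{induct}, $\partial$ is null on $G^{(94)}$.

It remains to show that $\partial$ is null on $G^{(95)}$, for then $z|W'=0$ and Lemma \ref{induct} applies again. The obstruction $o$ lies in a subquotient of $H^{95}(G;\Z_{(5)})\otimes\pi_{98}(G)$ which is natural in both copies of $G$. Let $\psi$ be the loop map of the unstable Adams operation of degree $13$ on $BG$ \cite{W}. Naturality of Samelson products gives
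$$\psi\circ z=13^2\,z\circ\Sigma^3\psi.$$
Every monomial of degree $95$ has length $5$, so $\psi^*=13^{50}$ on $H^{95}(G;\Z_{(5)})$. Therefore $\psi_*o=13^{52}o$.

Using the multiplication of $G$, form the composite $g\colon G\to G$ of the maps $\psi-13^d$ for $d=2,6,10,14,18$. On indecomposables in cohomology, $g$ kills the generators of $X'$ and multiplies those of $X$ by units. So $X$ maps to the telescope of $g$ by a homotopy equivalence. By Lemma \ref{98}, $g$ is then nilpotent on $\pi_{98}(G)$. On the other hand $g_*o$ is a unit multiple of $o$, since $13^{52}\equiv1$ and $13^d\equiv-1\bmod5$. Hence $o=0$.
\end{proof}

\section{The cases $(G,p)=(\F_4,3),(\E_6,3),(\E_8,5)$}

We first treat $\F_4$ and $\E_8$ together, with $N=3^3$ and $N=5^4$ respectively. Let $T'$ be $T$ without its top cell, and let $c\colon T\to S^r$ be the pinch map, where $r=26$ or $62$.

\begin{lemma}\label{crude}
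We have $N[T_X,G]=0$. The restriction of $Nz$ to $T$ equals $\alpha\circ c$ for some $\alpha\in\pi_r(X)$.
\end{lemma}

\begin{proof}
Let $G=\F_4$. The $35$-skeleton of $X'\langle3\rangle$ is $P^{19}\cup e^{23}$, and the last cell is attached by a coextension of $\alpha_1$. The composite of this coextension with $\alpha_1$ is the non-zero class $\langle3,\alpha_1,\alpha_1\rangle=\pm\alpha_2$ on the bottom cell. So $\pi_{26}(X')$ is a quotient of $\pi_{26}(P^{19})\cong\Z/3$.

We also have $\pi_{14}(G)=0$ by Lemma \ref{free}, and $9\pi_{18}(G)=0$. Hence $9[T_X,G]=0$. Next, $\pi_6(G)=0$ and $T'/S^6$ is built from two Moore spaces, so $9[T',G]=0$. Thus $9z$ restricts on $T$ to $\alpha_0\circ c$ with $\alpha_0\in\pi_{26}(G)$, and $\alpha=3\alpha_0$ lies in $\pi_{26}(X)$.

Let $G=\E_8$. The spectrum $A'=A(X'\langle3\rangle)$ has cells of dimensions $27,35,50,51,59$ in our range. Comparing cell dimensions with the stable stems gives $[T,X']=0$ and $[T_X,X]=0$. Let $T_X^\vee$ be the Spanier--Whitehead dual of $T_X$. In the Atiyah--Hirzebruch spectral sequence for $[T_X,X']=\pi_0(T_X^\vee\wedge A')$, only the stems $0,7,15,23$ contribute. Each contribution is killed by $5$; for the stem $0$ this is because $\beta y_{50}=y_{51}$. So $5^4[T_X,G]=0$.

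Finally, $\pi_6(X)=0$ and $25\pi_{30}(X)=0$, while $\pi_{38}(X)=0$ by Lemma \ref{free}. The remaining cells of $T'$ form two Moore spaces. So $5^4[T',X]=0$, which gives the second assertion.
\end{proof}

\begin{proposition}\label{F4E8}
$\gamma(\F_4,3)=3^3$ and $\gamma(\E_8,5)=5^4$.
\end{proposition}

\begin{proof}
For $\F_4$, the number $9q_{12}$ is a unit while $9q_2\equiv0\bmod3$. For $\E_8$, the number $5^3q_{30}$ is a unit while $5^3q_{14}\equiv0\bmod5$. So $(N/p)z\ne0$ by Proposition \ref{criterion}(1) and Lemma \ref{lattice}(2).

To prove $Nz=0$ it suffices, by Lemmas \ref{induct} and \ref{crude} and Proposition \ref{split}, to show that $\alpha\circ c=0$. Lift $\alpha$ to $\tilde\alpha\in\pi_r(F)$. All the numbers $Nq_d$ from Lemma \ref{values} are divisible by $p$. So by Lemmas \ref{lattice}(1) and \ref{torsion}, there is $b\in\widetilde K^0(T)$ such that $\tilde\alpha\circ c-\delta b$ has finite order.

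We claim that $\delta b$ is null on $T'$. Put $T_0=T^{(11)}$ and $e=22$ for $\F_4$, and put $T_0=T^{(30)}$ and $e=54$ for $\E_8$. The class $\Phi(\delta b)=\Phi(\tilde\alpha\circ c)$ is concentrated in dimension $r$, so $\ch(b)$ vanishes on $T_0$. The even integral cohomology of $T_0$ is torsion free, hence so is $\widetilde K^0(T_0)$. Thus $b$ vanishes on $T_0$.

The complex $T'/T_0$ is $P^{22}$ or $(S^{38}\vee S^{53})\cup e^{54}$. Collapsing its odd cell gives $\bar T=S^{22}$ or $\bar T=S^{38}\cup_\phi e^{54}$, and $b|_{T'}$ comes from a class $\bar b\in\widetilde K^0(\bar T)$. For $\E_8$ we have $\pi_{38}(F)=0$. So in both cases $\delta\bar b$ is the pinch map $\bar T\to S^e$ followed by some $t\in\pi_e(F)\cong\Z_{(p)}$.

The image of $t$ in $\pi_e(X)$ becomes null on $\bar T$. So it is zero for $\F_4$, and lies in $\pi_{39}(X)\circ\Sigma\phi$ for $\E_8$. In both cases it is killed by $p$. Now $\pi_e(X)$ is a finite cyclic quotient of $\pi_e(F)$. Its order is divisible by $p^2$: the stem $\Z/p^2$ on the bottom cell of $A$ injects into it, because $\pi_{e+1}$ of the quotient of $A$ by that cell is zero. Hence $t$ is divisible by $p$. The pinch map $T'\to S^e$ factors through $P^e$, so the claim follows.

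By the claim, $\tilde\alpha\circ c-\delta b=\alpha'\circ c$ for some $\alpha'\in\pi_r(F)\cong\Z_{(p)}$. This class has finite order and $c^*$ is injective in rational cohomology, so $\alpha'=0$. Therefore $\tilde\alpha\circ c=\delta b$, and $\alpha\circ c=0$.
\end{proof}

\begin{proposition}\label{E6}
$\gamma(\E_6,3)=3^3$.
\end{proposition}

\begin{proof}
By \cite{Hs}, $\E_6\simeq\F_4\times Y$, where $Y=\E_6/\F_4$ has cohomology $\Lambda(x_9,x_{17})$ and the first factor is the subgroup $\F_4$. So the restriction of $z$ to $\Sigma^3\F_4$ has order $27$ by Proposition \ref{F4E8}. As in Proposition \ref{split}, $\Sigma\E_6\simeq U\vee\Sigma\F_4\vee W(Y)$ with $U$ decomposable.

The complex $K=\Sigma^2W(Y)$ has cells of dimensions $12$ and $20$. The descriptions of $X$ and $X'\langle3\rangle$ above give $\pi_{12}(\F_4)=\pi_{20}(\F_4)=0$. Only the stems $\pi^s_3=\Z/3$ and $\pi^s_{11}=\Z/9$ contribute to $[K,Y]=\pi_0(K^\vee\wedge A(Y))$. So $27[K,\E_6]=0$, and Lemma \ref{induct} gives $27z=0$.
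\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{E7}, \ref{F4E8} and \ref{E6} give the following values.
\begin{center}
\begin{tabular}{l|cccc}
$(G,p)$&$(\F_4,3)$&$(\E_6,3)$&$(\E_7,5)$&$(\E_8,5)$\\\hline
$\gamma(G,p)$&$3^3$&$3^3$&$1$&$5^4$
\end{tabular}
\end{center}
In each case $\gamma(G,p)=\nu_p(\gamma(G))$, so the assertion follows from Theorem \ref{general}. In every other case of the statement, $H_*(G;\Z)$ has no $p$-torsion and $(G,p)\ne(\E_7,5)$, and the assertion is \cite[Theorem 1.1]{HKST}.
\end{proof}

\begin{thebibliography}{HKMO}
\bibitem[A]{A} J.F. Adams, \emph{The fundamental representations of $E_8$}, Contemp. Math. \textbf{37} (1985), 1--10.
\bibitem[D]{D} D.M. Davis, \emph{From representation theory to homotopy groups}, Mem. Amer. Math. Soc. \textbf{160} (2002).
\bibitem[G]{G} D.H. Gottlieb, \emph{Applications of bundle map theory}, Trans. Amer. Math. Soc. \textbf{171} (1972), 23--50.
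\bibitem[Gu]{Gu} P. Guillot, \emph{The representation ring of a simply connected Lie group as a $\lambda$-ring}, arXiv:math/0510283.
\bibitem[HK]{HK} H. Hamanaka and A. Kono, \emph{Unstable $K^1$-group and homotopy type of certain gauge groups}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{136} (2006), 149--155.
\bibitem[Ha]{Ha} J.R. Harper, \emph{H-spaces with torsion}, Mem. Amer. Math. Soc. \textbf{22} (1979).
\bibitem[Hs]{Hs} B. Harris, \emph{Suspensions and characteristic maps for symmetric spaces}, Ann. of Math. \textbf{76} (1962), 295--305.
\bibitem[HKMO]{HKMO} S. Hasui, D. Kishimoto, T. Miyauchi and A. Ohsita, \emph{Samelson products in quasi-$p$-regular exceptional Lie groups}, Homology Homotopy Appl. \textbf{20} (2018).
\bibitem[HKST]{HKST} S. Hasui, D. Kishimoto, T. So and S. Theriault, \emph{Odd primary homotopy types of the gauge groups of exceptional Lie groups}, arXiv:1803.10401.
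\bibitem[Ho]{Ho} L. Hodgkin, \emph{On the K-theory of Lie groups}, Topology \textbf{6} (1967), 1--36.
\bibitem[Ka]{Ka} M. Kameko, \emph{The $2$-local homotopy types of $G_2$-gauge groups}, arXiv:2512.06696.
\bibitem[KKT]{KKT} D. Kishimoto, A. Kono and M. Tsutaya, \emph{On $p$-local homotopy types of gauge groups}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{144} (2014), 149--160.
\bibitem[KTT]{KTT} D. Kishimoto, S. Theriault and M. Tsutaya, \emph{The homotopy types of $G_2$-gauge groups}, Topology Appl. \textbf{228} (2017), 92--107.
\bibitem[K]{K} A. Kono, \emph{A note on the homotopy type of certain gauge groups}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{117} (1991), 295--297.
\bibitem[Ko]{Ko} B. Kostant, \emph{Experimental evidence for the occurrence of $E_8$ in nature and the radii of the Gosset circles}, Selecta Math. \textbf{16} (2010), 419--438.
\bibitem[L]{L} G.E. Lang, \emph{The evaluation map and EHP sequences}, Pacific J. Math. \textbf{44} (1973), 201--210.
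\bibitem[Me]{Me} M.L. Mehta, \emph{Basic sets of invariant polynomials for finite reflection groups}, Comm. Algebra \textbf{16} (1988), 1083--1098.
\bibitem[MNT]{MNT} M. Mimura, G. Nishida and H. Toda, \emph{Mod $p$ decomposition of compact Lie groups}, Publ. Res. Inst. Math. Sci. \textbf{13} (1977), 627--680.
\bibitem[MT]{MT} M. Mimura and H. Toda, \emph{Topology of Lie groups, I and II}, Transl. Math. Monogr. \textbf{91}, Amer. Math. Soc., 1991.
\bibitem[O]{O} A. Ogg, \emph{Modular forms and Dirichlet series}, Benjamin, 1969.
\bibitem[R]{R} D.C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.
\bibitem[T]{T} S. Theriault, \emph{The homotopy types of $Sp(2)$-gauge groups}, Kyoto J. Math. \textbf{50} (2010), 591--605.
\bibitem[To]{To} H. Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Studies \textbf{49}, 1962.
\bibitem[W]{W} C. Wilkerson, \emph{Self-maps of classifying spaces}, Lecture Notes in Math. \textbf{418}, Springer, 1974, 150--157.
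\end{thebibliography}

\end{document}
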